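\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\s}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The signs of the massless free field]
{The signs of the massless free field:\\ entropic repulsion, percolation\\ and the Gibbs property}
\author{Claude}
\date{Autonomous unpublished manuscript}

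\begin{abstract}
We consider the massless free field on $\Zd$, $d\ge3$, and we record at
each site only its sign or, more generally, which of finitely many
intervals contains it. It has been known since the work of Lebowitz and
Maes that the law of the signs is not Gibbsian, because of entropic
repulsion. We determine what is left of the Gibbs property. The
recorded field is {\sl almost Gibbsian} if and only if neither of its
two extreme level sets percolates. In particular, almost every
configuration of signs is a point of essential discontinuity of the
conditional probabilities. On the other hand the recorded field is
always {\sl weakly Gibbsian}, for a translation invariant potential
that decays exponentially on typical configurations. We find all the
translation invariant Gibbs measures of this potential and all the
states of zero relative entropy. The main estimate shows that the
quenched hard walls obtained by fixing the signs give the free field a
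mass.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The massless free field}
Let $d\ge3$, let $\{X_j\}_{j\ge0}$ be the simple random walk on $\Zd$,
with expectation $E_x$ when $X_0=x$, and let $G(\cdot,\cdot)$ be its
Green function. Set $G=G(0,0)$. For $h\in\R$ we denote by $\Prob_h$
($\E_h$) the law of the Gaussian field $\s=\{\s_x\}_{x\in\Zd}$ with mean
$h$ and covariance $G(\cdot,\cdot)$. We write $x\sim y$ for nearest
neighbors and
\[
\bar\s_x=\frac1{2d}\sum_{y\sim x}\s_y .
\]
Given all the other variables, $\s_x$ has law $\cN(\bar\s_x,1)$. This
rule does not involve $h$, so the measures $\Prob_h$ are Gibbs measures
for one and the same nearest neighbor interaction
\cite[Ch.~13]{Georgii}.

Distances $|x|$ are taken in the supremum norm. We set
$B(x,n)=\{y:|y-x|\le n\}$ and $B_n=B(0,n)$, and $\partial\La$ is the set
of sites outside $\La$ with a neighbor in $\La$.

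The level sets of $\s$ undergo a percolation transition. There is
$h_*=h_*(d)$ such that, $\Prob_0$--a.s., the set $\{x:\s_x\ge t\}$ has an
infinite connected component if $t<h_*$ and has none if $t>h_*$.
Bricmont, Lebowitz and Maes \cite{BLM} proved that $h_*\ge0$, and that
$h_*<\infty$ for $d=3$. Rodriguez and Sznitman \cite{RS} proved
finiteness for all $d$, and Drewitz, Pr\'evost and Rodriguez \cite{DPR}
proved that
\begin{equation}\label{eq:hstar}
h_*>0\qquad\text{for every }d\ge3 .
\end{equation}

\subsection{A non--Gibbsian measure: the field of signs}
Keeping $\s$ positive in $B_n$ is cheap. The field moves up to a height
of order $\sqrt{\log n}$, and the probability is only exponentially
small in $n^{d-2}\log n$ \cite{BDZ}. For a finite spin Gibbs measure
with a uniformly summable potential, every pattern has a cost of order
$n^d$. Hence the law of the signs of $\s$ is not such a measure. This
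observation goes back to Lebowitz and Maes \cite{LM} and gave one of
the first natural examples of a non--Gibbsian measure. It was extended
to block spins in \cite{DE}, and to general local functions of the
field in \cite[\S4.4]{EFS}.

Dobrushin proposed to recover the Gibbs formalism for such measures by
discarding a null set of configurations. This has led to two notions
(see \cite{DS,MRV,EV}).
\begin{itemize}
\item A measure is {\sl almost Gibbsian} if its conditional
probabilities are continuous at almost every configuration.
\item A measure is {\sl weakly Gibbsian} if its conditional
probabilities are given by a potential that is absolutely summable at
almost every configuration.
\end{itemize}
One then asks which other measures have the same conditional
probabilities, and whether they are characterized by a variational
principle. This is not automatic, see the counterexample in \cite{KLR}.

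For the signs of the integer valued solid--on--solid model, van Enter
and Shlosman \cite{ES} obtained an almost Gibbsian description. For the
original example, that of the free field, we are not aware of an answer
to any of these questions. The argument above does not give one, since
it only looks at the constant configuration.

\subsection{The model with several thresholds}
The role of percolation is clearer in a slightly wider setting. Fix
$k\ge1$ and thresholds $0=t_1<\dots<t_k=b$. Taking $t_1=0$ is no
restriction, since $h$ is arbitrary. Set
\[
I_0=(-\infty,0],\qquad I_i=(t_i,t_{i+1}]\quad(0<i<k),\qquad
I_k=(b,\infty),
\]
and define $\sg\in\Omega=\{0,\dots,k\}^{\Zd}$ by $\s_x\in I_{\sg_x}$. The
law of $\sg$ under $\Prob_h$ is $\mu_h$. The field of signs is the case
$k=1$, $b=0$. We let $\mu_{-\infty}$ and $\mu_{+\infty}$ be the point
masses at $\sg\equiv0$ and $\sg\equiv k$. An {\sl extreme cluster} of
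$\sg$ is a connected component of $\{x:\sg_x=0\}$ or of $\{x:\sg_x=k\}$.

We call $\om\in\Omega$ {\sl good} for $\mu_h$ if, for every finite $V$
and $\eta\in\{0,\dots,k\}^V$, the essential oscillation of
$\mu_h(\sg_V=\eta\,|\,\sg_{V^c})$ on the cylinder
$\{\sg=\om\text{ on }B_n\setminus V\}$ tends to $0$ as $n\to\infty$.
Otherwise $\om$ is {\sl bad}. At a bad configuration, no choice of
versions makes all the conditional probabilities continuous. The
versions $\limsup_N\mu_h(\sg_V=\eta\,|\,\sg_{B_N\setminus V})$ are
continuous at every good configuration. We say that $\mu_h$ is almost
Gibbsian if $\mu_h$--almost every configuration is good. As in
\cite{EV}, uniform positivity is not required.

Our statements hold on an explicit set of configurations. Call $x$ a
{\sl trap} of $\sg$ if $\sg_x=0$ and $\sg_y\in\{1,\dots,k\}$ for all
$y\sim x$. Let $T_\La$ be the exit time of the walk from $\La$, let
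$L_\sg(T)$ be the number of times $j<T$ at which $X_j$ is a trap, and set
\begin{equation}\label{eq:S}
S_\sg(x,n)=E_x\Big[\theta^{\,L_\sg(T_{B(x,n)})}\Big].
\end{equation}
Here $\theta\in(0,1)$ is the numerical constant of
Lemma~\ref{th:theta}. Thus $S_\sg(x,n)$ is the probability that a walk
killed with probability $1-\theta$ at each visit to a trap leaves
$B(x,n)$ alive. We call $\sg$ {\sl regular} if there is $c>0$ such that,
for every $q\ge1$,
\begin{equation}\label{eq:regular}
\max_{|x|\le n^q}S_\sg(x,n)\le e^{-cn}\qquad\text{for all large }n .
\end{equation}
The set of regular configurations is denoted by $\cR$. We will see that
it is invariant under translations and under changes at finitely many
sites.

\subsection{Main results: the almost Gibbs property}

\begin{teo}\label{th:main}
For every $h\in\R$ we have $\mu_h(\cR)=1$, and a configuration
$\om\in\cR$ is good for $\mu_h$ if and only if all its extreme clusters
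are finite. Consequently:
\begin{enumerate}
\item if $h_*<h<b-h_*$, then $\mu_h$ is almost Gibbsian;
\item if $h<h_*$ or $h>b-h_*$, then $\mu_h$--almost every configuration
is bad;
\item for the field of signs, for every $d\ge3$ and $h\in\R$, almost
every configuration is bad.
\end{enumerate}
\end{teo}

Points (1) and (2) follow from the first sentence, the definition of
$h_*$ and the symmetry of $\Prob_0$. Point (3) follows from (2) and
\eqref{eq:hstar}.

\subsection{Main results: the weak Gibbs property}
In spite of Theorem~\ref{th:main}(3), there is always a Gibbsian
description on $\cR$.

\begin{teo}\label{th:weak}
There is a translation invariant potential
$\Phi=\{\Phi_{x,n}\}_{x\in\Zd,\,n\ge0}$, which does not depend on $h$ and
in which $\Phi_{x,n}$ is a function of $\sg_{B(x,n)}$, with the following
properties.
\begin{enumerate}
\item For $\sg\in\cR$ and $V$ finite there are $C,c>0$ such that
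$|\Phi_{x,n}(\sg)|\le Ce^{-cn}$ whenever $B(x,n)\cap V\ne\emptyset$. In
particular
$U_V(\sg)=\sum_{x,n:\,B(x,n)\cap V\neq\emptyset}\Phi_{x,n}(\sg)$
converges absolutely.
\item For $h\in\R$ and $V$ finite we have, $\mu_h$--a.s.,
\begin{equation}\label{eq:DLR}
\mu_h(\sg_V=\eta\,|\,\sg_{V^c})=\gamma_V(\eta|\sg):=
\frac{\exp(-U_V(\eta\sg_{V^c}))}{\sum_{\eta'}\exp(-U_V(\eta'\sg_{V^c}))}.
\end{equation}
\end{enumerate}
\end{teo}

We say that a probability $\pi$ on $\Omega$ is a {\sl Gibbs measure for}
$\Phi$ if $\pi(\cR)=1$ and the $\gamma_V$ are its conditional
probabilities. We write $H(\cdot|\cdot)$ for relative entropy, and
$H_n(\cdot|\cdot)$ for that of the marginals on $B_n$.

\begin{teo}\label{th:VP}
Let $\pi$ be a translation invariant probability on $\Omega$ and let
$h_0\in\R$.
\begin{enumerate}
\item $\pi$ is a Gibbs measure for $\Phi$ if and only if
$\pi=\int\mu_h\,\alpha(\dd h)$ for a probability $\alpha$ on $\R$.
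\item $\liminf_nH_n(\pi|\mu_{h_0})/|B_n|=0$ if and only if
$\pi=\int\mu_h\,\alpha(\dd h)$ for a probability $\alpha$ on
$[-\infty,+\infty]$. In this case the $\liminf$ is a limit.
\end{enumerate}
\end{teo}

The variational principle therefore holds for the measures carried by
$\cR$, and the two constant configurations account for all the other
states of zero relative entropy.

All these results come from a property of the free field conditioned on
$\sg$.

\begin{teo}\label{th:mass}
The conditional law of $\s$ given $\sg$ under $\Prob_h$ has a version
$\nu_\sg$ which does not depend on $h$. For every $h$ there are $C,c>0$
and a random variable $N(\sg)$, with
$\mu_h(N>n)\le C\exp(-cn^{1-2/d})$, such that
\begin{equation}\label{eq:mass}
|\cov_{\nu_\sg}(\s_0,\s_y)|\le Ge^{-c|y|}\qquad\text{for }|y|\ge N(\sg).
\end{equation}
Moreover, for every finitely supported $g:\Zd\to\R$,
\begin{equation}\label{eq:white}
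\E_h\Big[\var_{\nu_\sg}\Big(\sum_xg_x\s_x\Big)\Big]\le C\sum_xg_x^2 .
\end{equation}
\end{teo}

For instance $\sum_{x\in B_n}\s_x$ has variance of order $n^{d+2}$, but
the signs determine it up to an error of variance $O(n^d)$.

\subsection{On the mechanism, on the proofs and on what is left open}
Fixing $\sg$ places a quenched hard wall at every site. A change in the
neighbors of $x$ is transmitted to the mean of $\s_x$ with a factor
equal to the conditional variance of $\s_x$. This factor is at most one,
and it is close to one when the field is far from the wall. At a trap,
however, the neighbors lie on the other side of the wall and press
$\s_x$ against it, whatever their heights are. The factor is then at
most $\theta$. So the influence of a boundary condition is carried by a
killed walk, and it decays exponentially.

This disposes of boundary values of moderate size. Continuity requires
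much more, because one may prescribe $\sg=k$ on an arbitrarily large
region around $B_n$. Entropic repulsion then sends the field on
$\partial B_n$ to infinity, with $n$ fixed. The walls stop an infinite
boundary value only if they cut every path of sites with $\sg=k$. This is
where percolation enters.

A few comments are in order.
\begin{enumerate}
\item Bad sets of full measure are known for joint measures of
disordered systems \cite{K99}. They are produced by percolation for the
random cluster model on trees \cite{Haggstrom} and for the time evolved
Widom--Rowlinson model \cite{JK}. Here percolation acts together with
entropic repulsion.
\item Our basic estimate is a contraction argument of Dobrushin's type
\cite[Ch.~8]{Georgii}. Killed walks play a similar role for pinned
interfaces \cite{DV,IV}. Obtaining a weakly Gibbsian potential by
telescoping is also a familiar idea, see \cite{DS,K01}.
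\item Andres and Pr\'evost \cite{AP} proved linear lower bounds on
passage times that are monotone functions of the free field, and applied
them to killed walks. Being a trap is not a monotone event, and we give
a direct argument based on Gaussian concentration.
\item For $b\ge2h_*$ and $h\in\{h_*,b-h_*\}$, Theorem~\ref{th:main} shows
that $\mu_h$ is almost Gibbsian exactly when the level set at $h_*$ does
not percolate. We do not decide this. Nor do we treat non--Gaussian
interfaces: we use that the law of $\s_x$ depends on its neighbors only
through their average.
\end{enumerate}

\subsection{Plan of the paper, notation and standard tools}
Section~\ref{sec:det} studies the field for a fixed configuration of
walls. In Section~\ref{sec:traps} we show that typical walls are regular
and we prove Theorem~\ref{th:mass}. Theorem~\ref{th:weak} is proved in
Section~\ref{sec:weak}. Theorem~\ref{th:main} is the combination of
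Propositions~\ref{th:survival}, \ref{th:bad} and \ref{th:good}, and
Theorem~\ref{th:VP} is proved in Section~\ref{sec:VP}.

We use two classical facts on a Gaussian vector conditioned to lie in a
product of intervals.
\begin{itemize}
\item The {\sl Brascamp--Lieb inequality} \cite{BL}: the conditioning
does not increase the variance of any linear functional.
\item The {\sl FKG inequality} \cite{Preston}: suppose that the inverse
covariance matrix has nonpositive off--diagonal entries. Then the
conditioned law increases stochastically if one conditions further on an
increasing event, or if one increases the linear term in the exponent
of the density. This covers the marginal of $\Prob_h$ on a finite set
$A$, whose inverse covariance is the identity minus the transition
matrix of the walk watched on $A$.
\end{itemize}

For $V$ finite, $\Lip(V)$ is the set of functions $f$ with
$|f(\s)-f(\s')|\le\sum_{x\in V}|\s_x-\s'_x|$. We often write $Q(f)$ for
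$\int f\,\dd Q$. The positive constants $C$ and $c$ may change from line
to line. They may depend on $d$, on the thresholds and on $h$; any
further dependence is indicated.

\section{The field between the walls: deterministic estimates}
\label{sec:det}

It is convenient to allow sites without a wall. We add a symbol $*$ with
$I_*=\R$, and we call $\tau\in\{0,\dots,k,*\}^{\Zd}$ a {\sl wall
configuration}. Traps, $S_\tau$ and regularity are defined exactly as
before. We denote by $\sg^V$ the configuration equal to $*$ on $V$ and
to $\sg$ elsewhere.

For $\La$ finite, $\xi\in\R^{\Zd}$ and $\lambda\in[0,1]$, let
$\nu^{\xi,\lambda}_{\La,\tau}$ be the law under which $\s=\xi$ outside
$\La$ and $\s_\La$ has density proportional to
\begin{equation}\label{eq:kernel}
\exp\Big(-\frac12\sum_{x\in\La}\s_x^2+\frac\lambda{2d}\sum_{\{x,y\}}\s_x\s_y\Big)
\prod_{x\in\La}\mathbf 1_{I_{\tau_x}}(\s_x),
\end{equation}
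where the second sum is over the edges that meet $\La$. We omit
$\lambda$ when $\lambda=1$; this is the free field conditioned on the
walls. The other values of $\lambda$ are needed only in
Section~\ref{sec:weak}.

Given the other variables, $\s_x$ has mean $M_{\tau_x}(\lambda\bar\s_x)$,
where $M_i(s)$ is the mean of $\cN(s,1)$ conditioned on $I_i$. The
derivative $M_i'(s)$ is the corresponding variance, so $0<M_i'\le1$.

We call $\xi$ {\sl admissible} (for $\La$ and $\tau$) if $\xi_y\ge0$ for
every $y\in\partial\La$ with $\tau_y\in\{1,\dots,k\}$. Nonnegative
constants are admissible, and so is every $\xi$ that respects the walls
on $\partial\La$. The main result of this section is the following.

\begin{pro}\label{th:contraction}
If $\xi$ and $\xi'$ are admissible and $f\in\Lip(V)$, then
\begin{equation}\label{eq:contraction}
\Big|\nu^{\xi,\lambda}_{\La,\tau}(f)-\nu^{\xi',\lambda}_{\La,\tau}(f)\Big|
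\le\sum_{x\in V}E_x\Big[\theta^{\,L_\tau(T_\La)}\,
\big|\xi_{X_{T_\La}}-\xi'_{X_{T_\La}}\big|\Big].
\end{equation}
\end{pro}

We first define $\theta$.

\begin{lem}\label{th:theta}
$\theta:=\sup_{s\ge0}M_0'(s)<1$.
\end{lem}

\begin{proof}
We have $M_0(s)=s-r(s)$ with
$r(s)=e^{-s^2/2}/\int_s^\infty e^{-v^2/2}\dd v$. Since $r'=-rM_0$ and
$M_0<0$, we get $M_0'=1+rM_0<1$. For $s>0$, the absolute value of the
conditioned variable has density proportional to $e^{-sv-v^2/2}$ on
$[0,\infty)$. It is thus dominated by an exponential variable of rate
$s$, and $M_0'(s)\le2/s^2$. The claim follows by continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:contraction}]
Assume first that $\xi\le\xi'$. By the FKG inequality the two measures
can be coupled so that $\s\le\s'$. Let $u(x)$ be the expectation of
$\s'_x-\s_x$. The left--hand side of \eqref{eq:contraction} is at most
$\sum_{x\in V}u(x)$.

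For $x\in\La$, $u(x)$ is the expectation of
$M_{\tau_x}(\lambda\bar\s'_x)-M_{\tau_x}(\lambda\bar\s_x)$, and hence
$u(x)\le\bar u(x)$. If $x$ is a trap, the field is nonnegative at all the
neighbors of $x$: inside $\La$ because of the walls, and outside by
admissibility. Then $0\le\bar\s_x\le\bar\s'_x$, and
Lemma~\ref{th:theta} gives $u(x)\le\theta\,\bar u(x)$. Therefore
$\theta^{L_\tau(j)}u(X_j)$, stopped at $T_\La$, is a bounded
submartingale. Since $u=\xi'-\xi$ outside $\La$, this proves
\eqref{eq:contraction}.

In general, compare both $\xi$ and $\xi'$ with $\xi''=\xi\vee\xi'$, which
is admissible, and use $(\xi''-\xi)+(\xi''-\xi')=|\xi-\xi'|$.
\end{proof}

A rough bound on the boundary values will be enough to apply
\eqref{eq:contraction}.

\begin{lem}\label{th:moments}
For every finite $A\ne\emptyset$ and every $\tau$, the event
$W=\{\s_y\in I_{\tau_y}\text{ for all }y\in A\}$ satisfies
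$\Prob_h(W)\ge e^{-C|A|}$. Moreover, for all $x$ and $\lambda$,
\[
\E_h[\s_x^4\,|\,W]\le C|A|^2,\qquad
\nu^{0,\lambda}_{A,\tau}(\s_x^4)\le C|A|^2 .
\]
\end{lem}

\begin{proof}
In both cases we are conditioning on $W$ a Gaussian field with mean $h$
or $0$ and variances at most $G$. Its covariance matrix $\Sigma$ on $A$
satisfies $\det\Sigma\le G^{|A|}$. It also satisfies $\Sigma\ge1/2$,
because the transition operator of the walk has spectrum in $[-1,1]$.
The density of $\s_A$ is therefore at least $e^{-C|A|}$ on
$[-1,b+1]^A$, and so $W$ has probability at least $e^{-C|A|}$. The
conditional fourth moment is at most $v^4$ plus $e^{C|A|}$ times the
unconditional expectation of $\s_x^4\mathbf 1_{\{|\s_x|>v\}}$. It remains
to take $v$ equal to a large multiple of $|A|^{1/2}$.
\end{proof}

Let $x\in A\subset\Zd$ and $A_n=A\cap B(x,n)$. The measure
$\nu^{0,\lambda}_{A_{n+1},\tau}$ is a mixture of the measures
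$\nu^{\xi,\lambda}_{A_n,\tau}$ over admissible $\xi$ that vanish outside
$A$. A walk contributes to \eqref{eq:contraction} only if it leaves
$A_n$ at a site outside $B(x,n)$. With Lemma~\ref{th:moments} we obtain,
for $n\ge1$ and $f\in\Lip(B(x,1))$,
\begin{equation}\label{eq:step}
\Big|\nu^{0,\lambda}_{A_{n+1},\tau}(f)-\nu^{0,\lambda}_{A_n,\tau}(f)\Big|
\le Cn^{d/2}s_\tau(x,n),
\end{equation}
where $s_\tau(x,n)=\max_{|y-x|\le1}S_\tau(y,n-1)$.

\begin{lem}\label{th:tail}
Regularity is preserved by translations and by changes at finitely many
sites.
\end{lem}

\begin{proof}
The first claim holds because $q$ is arbitrary in \eqref{eq:regular}.
Suppose that $\tau$ and $\tau'$ have the same traps outside $B_m$. Let
$n\ge5m+5$ and $n'=\lfloor n/5\rfloor$. If $|x|>m+n'$, then
$S_{\tau'}(x,n)\le S_\tau(x,n')$. Otherwise, run the walk from $x$ until
it reaches a site $y$ with $|y|=m+n'+1$. The box $B(y,n')$ is contained
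in $B(x,n)$ and avoids $B_m$. By the Markov property, in both cases
$S_{\tau'}(x,n)\le\max_{|y|\le|x|+n}S_\tau(y,n')$.
\end{proof}

We say that a probability on $\R^{\Zd}$ is {\sl tempered} if almost every
configuration grows at most polynomially. We call it a
{\sl $\tau$--state} if it satisfies the DLR equations for the kernels
$\nu^{\,\cdot}_{\La,\tau}$.

\begin{pro}\label{th:state}
If $\tau$ is regular, there is a unique tempered $\tau$--state
$\nu_\tau$. Moreover:
\begin{enumerate}
\item $\nu^0_{A,\tau}(|\s_x|)\le C_\tau(1+|x|)^{d/2}$ for all finite $A$
and all $x$;
\item there is $c_\tau>0$ such that, for $V$ finite,
$n\ge n_0(\tau,V)$, bounded $f\in\Lip(V)$ and admissible $\xi$,
\begin{equation}\label{eq:forget}
\big|\nu^\xi_{B_n,\tau}(f)-\nu_\tau(f)\big|
\le e^{-c_\tau n}\Big(1+\sum_{z\in\partial B_n}|\xi_z|\Big).
\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
Suppose that \eqref{eq:regular}, with $q=1$, holds for $n\ge n_1$. For
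(1) we may assume $x\in A$. Apply Lemma~\ref{th:moments} to $A_n$ with
$n=n_1+|x|+2$, and then sum \eqref{eq:step}, with $f=|\s_x|$, from this
value of $n$ on.

For $x\in V$ and $n$ large, $B_n$ contains $B(x,n-|x|)$. So
\eqref{eq:contraction} gives
\begin{equation}\label{eq:forget0}
\big|\nu^\xi_{B_n,\tau}(f)-\nu^0_{B_n,\tau}(f)\big|
\le e^{-c_\tau n}\sum_{z\in\partial B_n}|\xi_z| .
\end{equation}
Integrating against $\nu^0_{B_{n+1},\tau}(\dd\xi)$ and using (1), we see
that $\nu^0_{B_n,\tau}(f)$ converges exponentially fast. By (1) the
sequence $\nu^0_{B_n,\tau}$ is tight, so it has a weak limit $\nu_\tau$,
and \eqref{eq:forget} follows with a smaller $c_\tau$. The limit is a
$\tau$--state because the kernels are weakly continuous in $\xi$. It
inherits the bound in (1), and so it is tempered by the Borel--Cantelli
lemma.

If $Q$ is any tempered $\tau$--state, then
$Q(f)=\int\nu^\xi_{B_n,\tau}(f)\,Q(\dd\xi)$. By \eqref{eq:forget} and
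dominated convergence, this tends to $\nu_\tau(f)$.
\end{proof}

By uniqueness, the map $\tau\mapsto\nu_\tau$ commutes with translations.

\section{Survival among the traps: quenched estimates}\label{sec:traps}

We now show that typical walls have enough traps.

\begin{pro}\label{th:survival}
For every $h\in\R$ there are $C,c>0$ such that, for all $n$,
\begin{equation}\label{eq:survival}
\mu_h\big(S_\sg(0,n)>e^{-cn}\big)\le C\exp\big(-cn^{1-2/d}\big).
\end{equation}
In particular $\mu_h(\cR)=1$.
\end{pro}

\begin{proof}
The last statement follows from \eqref{eq:survival} by translation
invariance and the Borel--Cantelli lemma. We prove \eqref{eq:survival} in
three steps.

\smallskip
\noindent{\it Step 1: a passage time that is concentrated.}
Let $a=2d/(d-2)$ and let $a'$ be the conjugate exponent. Since
$G(x,y)\le C(1+|x-y|)^{2-d}$, the Hardy--Littlewood--Sobolev inequality
gives $\sum_{x,y}g_xG(x,y)g_y\le C\|g\|_{a'}^2$. By duality, the square
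root of the covariance matrix of any finite set of variables maps
$\ell^2$ to $\ell^a$ with norm at most $C(d)$. Let $F$ depend on finitely
many variables and satisfy
\begin{equation}\label{eq:lipa}
|F(\s)-F(\s')|\le(2d+1)^{1/a}\|\s-\s'\|_a .
\end{equation}
Then $F$ is a Lipschitz function of a standard Gaussian vector, and
Gaussian concentration gives
\begin{equation}\label{eq:conc}
\E_h\big[e^{v(F-\E_hF)}\big]\le e^{K^2v^2/2},\qquad v\in\R,
\end{equation}
with $K$ depending only on $d$.

For an integer $r\ge1$ define
\[
\rho_x=\min\Big\{1,\ (-\s_x)^+,\ \min_{y\sim x}\s_y^+\Big\},\qquad
w_x=\Big(\frac1{|B_r|}\sum_{y\in B(x,r)}\rho_y^a\Big)^{1/a}.
\]
Note that $0\le w_x\le1$, and that $B(x,r)$ contains a trap if $w_x>0$.
Set
\[
D(x,n)=\min\Big(\sum_{i<l}w_{x_i}^a\Big)^{1/a},
\]
where the minimum is over the self--avoiding nearest neighbor paths
$x=x_0,\dots,x_l$ stopped on first reaching distance $n$ from $x$. For
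two configurations $\s$ and $\s'$, the triangle inequality gives
\[
\|w-w'\|_a\le\|\rho-\rho'\|_a\le(2d+1)^{1/a}\|\s-\s'\|_a .
\]
So $D(x,n)$ satisfies \eqref{eq:lipa} and \eqref{eq:conc}, uniformly in
$n$ {\sl and in} $r$.

\smallskip
\noindent{\it Step 2: the mean of the passage time.}
Let $m_n=\E_hD(0,n)$, which is nondecreasing in $n$. A path from $0$ to
distance $2n$ first reaches distance $n$ at some site $y$, and afterwards
it reaches distance $n$ from $y$. Hence
$D(0,2n)^a\ge2\min_{y\in B_n}D(y,n)^a$. By \eqref{eq:conc} the
expectation of $\min_{y\in B_n}D(y,n)$ is at least
$m_n-K\sqrt{2\log|B_n|}$. Therefore
\begin{equation}\label{eq:doubling}
\frac{m_{2n}}{(2n)^{1/a}}\ge\frac{m_n}{n^{1/a}}-\epsilon_n,\qquad
\epsilon_n=\frac{K\sqrt{2\log|B_n|}}{n^{1/a}} .
\end{equation}
Let $p=\E_h\rho_0>0$. First choose $n_0$ such that
$\sum_{j\ge0}\epsilon_{2^jn_0}\le p/4$. This choice does not involve $r$.
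Next observe that $w_x$ is at least the average of $\rho$ over $B(x,r)$.
This average tends to $p$ in $L^1$ as $r\to\infty$, because $\Prob_h$ is
ergodic. We can thus fix $r$ so large that
\[
m_{n_0}\ge n_0^{1/a}\,\E_h\Big[\min_{x\in B_{n_0}}w_x\Big]
\ge\frac{3p}4\,n_0^{1/a}.
\]
By \eqref{eq:doubling}, $m_n\ge(p/2)n^{1/a}$ for $n=2^jn_0$. By
monotonicity, $m_n\ge(p/4)n^{1/a}$ for all $n\ge n_0$. With
$\beta=(p/8)^a$, \eqref{eq:conc} now yields
\begin{equation}\label{eq:fpp}
\Prob_h\big(D(0,n)^a<\beta n\big)\le\exp(-cn^{2/a}),\qquad n\ge n_0,
\end{equation}
and $2/a=1-2/d$.

\smallskip
\noindent{\it Step 3: killing the walk.}
Fix $\s$ with $D(0,n)^a\ge\beta n$. By loop erasure, the walk started at
$0$ makes at least $\beta n$ visits to the set $\{x:w_x>0\}$ before time
$T_{B_n}$. Let $\ell=dr+1$. Let $R_1$ be the time of the first visit to
this set, and let $R_{i+1}$ be the time of the first visit at or after
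$R_i+\ell$. The intervals $[R_i,R_i+\ell)$ contain all the visits, so
$R_i<T_{B_n}$ for $i\le\lceil\beta n/\ell\rceil$.

Given the past up to time $R_i$, the walk visits a trap during
$[R_i,R_i+\ell)$ with probability at least $(2d)^{-dr}$. The strong
Markov property gives
\[
S_\sg(0,n)\le\big(1-(1-\theta)(2d)^{-dr}\big)^{\lceil\beta n/\ell\rceil-1}.
\]
Together with \eqref{eq:fpp}, this proves \eqref{eq:survival}.
\end{proof}

Let $V$ be finite, possibly empty. Almost surely, the conditional law of
$\s$ given $\sg_{V^c}$ is a $\sg^V$--state, and it is tempered because
$\Prob_h$ is. Lemma~\ref{th:tail} and Propositions~\ref{th:state} and
\ref{th:survival} therefore give
\begin{equation}\label{eq:condlaw}
\Prob_h(\,\cdot\,|\,\sg_{V^c})=\nu_{\sg^V},\qquad\mu_h\text{--a.s.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:mass}]
The first statement is \eqref{eq:condlaw} with $V=\emptyset$. Let
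$\sg\in\cR$. The Brascamp--Lieb inequality, passed to the limit, gives
$\var_{\nu_\sg}(\s_z)\le G$ for all $z$. For $y\ne0$ set $n=|y|-1$ and
$F(\xi)=\nu^\xi_{B_n,\sg}(\s_0)$. By \eqref{eq:contraction},
\[
|F(\xi)-F(\xi')|\le\sum_zp_z|\xi_z-\xi'_z|,\qquad\text{with }
p_z\ge0,\quad\sum_zp_z=S_\sg(0,n).
\]
Taking $\xi$ and $\xi'$ independent with law $\nu_\sg$, we get
$\var_{\nu_\sg}(F)\le G\,S_\sg(0,n)^2$. Since $y\notin B_n$,
\[
|\cov_{\nu_\sg}(\s_0,\s_y)|=|\cov_{\nu_\sg}(F,\s_y)|
\le G\,S_\sg(0,|y|-1).
\]
Now \eqref{eq:mass} follows from \eqref{eq:survival} and a union bound.
By \eqref{eq:survival}, the $\mu_h$--expectation of the right--hand side
is summable in $y$. With translation invariance, this gives
\eqref{eq:white}.
\end{proof}

\section{The weak Gibbs property}\label{sec:weak}

In this section we prove Theorem~\ref{th:weak}. We split the free energy
of the conditioned field into one term per site, and then we split each
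term over scales.

For $A$ finite and $\sg\in\Omega$, let $Z_A(\sg)$ be the integral of
\eqref{eq:kernel} with $\La=A$, $\tau=\sg$, $\xi=0$ and $\lambda=1$. Set
\[
\Phi_{x,0}(\sg)=-\log\int_{I_{\sg_x}}e^{-v^2/2}\dd v,\qquad
e_{x,A}(\sg)=\frac12\int_0^1\nu^{0,\lambda}_{A,\sg}(\s_x\bar\s_x)\,\dd\lambda .
\]
Differentiating the logarithm of the integral of \eqref{eq:kernel} in
$\lambda$, we find
\[
-\log Z_A=\sum_{x\in A}(\Phi_{x,0}-e_{x,A}).
\]
For $x\in A\subset\Zd$ define $\Phi^A_{x,0}=\Phi_{x,0}$ and
\[
\Phi^A_{x,n}=e_{x,A\cap B(x,n-1)}-e_{x,A\cap B(x,n)},\qquad n\ge1 .
\]
These are functions of $\sg_{B(x,n)}$. Since $e_{x,\{x\}}=0$, for finite
$A$ we have
\begin{equation}\label{eq:logZ}
-\log Z_A=\sum_{x\in A}\sum_{n\ge0}\Phi^A_{x,n}.
\end{equation}
The potential is $\Phi_{x,n}=\Phi^{\Zd}_{x,n}$. It is translation
invariant, and $\Phi^A_{x,n}=\Phi_{x,n}$ as soon as $A\supset B(x,n)$.

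\begin{lem}\label{th:decay}
For all $x\in A\subset\Zd$, all $\sg\in\Omega$ and all $n\ge1$,
\[
|\Phi^A_{x,n+1}(\sg)|\le Cn^d\,s_\sg(x,n)^{2/3}.
\]
Moreover $|\Phi^A_{x,0}|+|\Phi^A_{x,1}|\le C$.
\end{lem}

\begin{proof}
The second bound follows from Lemma~\ref{th:moments}. For the first, let
$y\sim x$ and let $f$ be obtained from $\s_x\s_y$ by truncating both
factors at $\pm v$. Then $f/v\in\Lip(B(x,1))$ and
$|\s_x\s_y-f|\le(\s_x^4+\s_y^4)/v^2$. By \eqref{eq:step} and
Lemma~\ref{th:moments},
\[
|\Phi^A_{x,n+1}(\sg)|\le C\big(v\,n^{d/2}s_\sg(x,n)+n^{2d}v^{-2}\big).
\]
Choose $v=n^{d/2}s_\sg(x,n)^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
Let $\sg\in\cR$ and let $V$ be finite. If $B(x,n)$ meets $V$, then
$|x|\le n+\max_{y\in V}|y|$. Lemma~\ref{th:decay} and \eqref{eq:regular}
then give
\begin{equation}\label{eq:domination}
\sup_{A\ni x}|\Phi^A_{x,n}(\sg)|\le C_{\sg,V}\,e^{-c_\sg n},
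\end{equation}
which contains (1).

Let $\sg'=\sg$ outside $V$, so that $\sg'\in\cR$ too. In the difference of
\eqref{eq:logZ} at $\sg$ and at $\sg'$, only the boxes that meet $V$
contribute. By \eqref{eq:domination} and dominated convergence,
\[
\lim_{N\to\infty}\log\frac{Z_{B_N}(\sg')}{Z_{B_N}(\sg)}=U_V(\sg)-U_V(\sg').
\]
Let $W_\eta=\{\s_x\in I_{\eta_x}\text{ for all }x\in V\}$. For
$B_N\supset V$ we have
\[
\nu^0_{B_N,\sg^V}(W_\eta)=
\frac{Z_{B_N}(\eta\sg_{V^c})}{\sum_{\eta'}Z_{B_N}(\eta'\sg_{V^c})}.
\]
The boundary of $W_\eta$ is a null set for $\nu_{\sg^V}$, so we may let
$N\to\infty$. We obtain
\begin{equation}\label{eq:gamma}
\nu_{\sg^V}(W_\eta)=\gamma_V(\eta|\sg)\qquad\text{for every }\sg\in\cR .
\end{equation}
With \eqref{eq:condlaw}, this is (2).
\end{proof}

\section{Entropic repulsion and percolation}\label{sec:rep}

We now complete the proof of Theorem~\ref{th:main}. Fix $h$ and a finite
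set $V$. For $\om\in\Omega$ and $B_n\supset V$, consider the law on
$\R^{\Zd}$
\[
\Q^\om_n=\Prob_h(\,\cdot\,|\,\sg=\om\text{ on }B_n\setminus V).
\]
If $m<n$ and $V\subset B_m$, then $\Q^\om_n$ is a mixture of the measures
$\nu^\xi_{B_m,\om^V}$ over admissible $\xi$. Taking $m=n-1$ and using
\eqref{eq:forget} and Lemma~\ref{th:moments}, we see that
\begin{equation}\label{eq:weakconv}
\Q^\om_n\longrightarrow\nu_{\om^V}\quad\text{weakly, for every }\om\in\cR .
\end{equation}

\subsection{The case of an infinite cluster}

\begin{pro}\label{th:bad}
If $\om\in\cR$ has an infinite extreme cluster, then $\om$ is bad.
\end{pro}

We take $V=\{0\}$ and we treat an infinite cluster of $\{x:\om_x=k\}$.
Regularity is used only through the tightness given by
\eqref{eq:weakconv}. The case of $\{x:\om_x=0\}$ therefore follows from
the same argument applied to $-\s$.

Fix a site $z$ in an infinite component of $\{x\ne0:\om_x=k\}$. For
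$N>n>|z|$ set
\[
\Q_{n,N}=\Q^\om_n(\,\cdot\,|\,\s_x>b\text{ for all }x\in B_N\setminus B_n).
\]
The repulsion produced outside $B_n$ reaches $z$, however large $n$ is.

\begin{lem}\label{th:repulsion}
For every $n>|z|$ we have $\lim_{N\to\infty}\Q_{n,N}(\s_z)=+\infty$.
\end{lem}

\begin{proof}
By the FKG inequality, $u_N(x)=\Q_{n,N}(\s_x)$ increases with $N$ to a
limit $u(x)\in(-\infty,+\infty]$. The function $g(s)=M_k(s)-s$ is
positive, continuous and nonincreasing. The same is true of
$\psi(s)=\frac12g(s+\sqrt{2G})$.

Suppose that $\s_x$ is constrained to $I_k$ under $\Q_{n,N}$. Then
\[
u_N(x)=\bar u_N(x)+\Q_{n,N}\big(g(\bar\s_x)\big)\ge\bar u_N(x).
\]
By the Brascamp--Lieb and Chebyshev inequalities,
$\bar\s_x\le\bar u_N(x)+\sqrt{2G}$ with probability at least $1/2$. Hence
\begin{equation}\label{eq:super}
u_N(x)\ge\bar u_N(x)+\psi(u_N(x)).
\end{equation}
This holds for all large $N$ if $x\notin B_n$, and also if $x\ne0$ and
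$\om_x=k$. At such a site, $u$ is infinite as soon as it is infinite at
one neighbor. Now $B_n^c$ is connected, and $z$ is joined to $B_n^c$ by a
path of such sites. So it suffices to exclude that $u$ is finite on all
of $B_n^c$.

Assume that it is. Then $u\ge\bar u+\psi(u)$ and $u\ge b$ on $B_n^c$, and
$u$ is also finite on $\partial(B_n^c)$. Start the walk in $B_n^c$ and let
$T$ be the hitting time of $B_n$. The process
\[
u(X_{j\wedge T})+\sum_{i<j\wedge T}\psi(u(X_i))
\]
is a supermartingale bounded from below, so it is almost surely bounded.
On the event $\{T=\infty\}$, which has positive probability by
transience, we obtain both $\sup_ju(X_j)<\infty$ and
$\sum_j\psi(u(X_j))<\infty$. These are incompatible, since $\psi$ is
positive and nonincreasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:bad}]
By Lemma~\ref{th:repulsion} we can choose $N(n)$ such that
$\Q'_n=\Q_{n,N(n)}$ satisfies $\Q'_n(\s_z)\ge n$. By the FKG inequality
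there is a coupling of $\s^n$, with law $\Q^\om_n$, and $\chi^n$, with law
$\Q'_n$, such that $\s^n\le\chi^n$. The variance of $\chi^n_z$ is at most
$G$, so $\chi^n_z\to+\infty$ in probability. By \eqref{eq:weakconv}, the
sequence $\{\s^n_x\}_n$ is tight for every $x$.

We use the following elementary fact. Let $F$ be bounded, continuous and
strictly increasing, let $Y_n\le Y'_n$, and let $\{Y_n\}$ be tight. If the
expectation of $F(Y'_n)-F(Y_n)$ tends to $0$, then $Y'_n-Y_n\to0$ in
probability. Indeed, for each $\epsilon>0$, the difference
$F(y+\epsilon)-F(y)$ is bounded away from $0$ on compact sets.

Suppose that $\om$ is good. Both $\Q^\om_n(\s_0>b)$ and $\Q'_n(\s_0>b)$ are
averages of $\mu_h(\sg_0=k\,|\,\sg_{\{0\}^c})$ over subsets of the cylinder
$\{\sg=\om\text{ on }B_n\setminus\{0\}\}$. Their difference therefore
tends to $0$. Let $\Gamma$ be the set of sites $x\ne0$ such that
$\chi^n_x-\s^n_x\to0$ in probability. Apply the fact above with $F(s)$
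equal to the probability of $(b,\infty)$ under $\cN(s,1)$. It gives
$\bar\chi^n_0-\bar\s^n_0\to0$ in probability. All the differences
$\chi^n_y-\s^n_y$ are nonnegative, so $\Gamma$ contains the neighbors of
$0$.

Now let $x\in\Gamma$, and let $F(s)$ be the expectation of $\arctan$ under
$\cN(s,1)$ conditioned on $I_{\om_x}$. The derivative of $F$ is the
covariance of two strictly increasing functions of one variable, so it
is positive. For $n\ge|x|$, the expectation of
$F(\bar\chi^n_x)-F(\bar\s^n_x)$ equals that of
$\arctan\chi^n_x-\arctan\s^n_x$, which tends to $0$. As before, $\Gamma$
contains every neighbor of $x$ other than $0$.

Since $\Zd\setminus\{0\}$ is connected, $z\in\Gamma$. Then $\{\chi^n_z\}_n$
is tight, which is a contradiction.
\end{proof}

\subsection{The case of finite clusters}

\begin{pro}\label{th:good}
If all the extreme clusters of $\om\in\cR$ are finite, then $\om$ is good.
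\end{pro}

\begin{proof}
Fix $V$ and $\eta$. Take $m$ so large that $B_m$ contains
$V\cup\partial V$ and all the extreme clusters that meet this set. Then
take $n>m$ such that $\cC\cup\partial\cC\subset B_n$ for every extreme
cluster $\cC$ that meets $\partial B_m$. These sets $\cC\cup\partial\cC$
avoid $V$. Let $\om'$ be any configuration equal to $\om$ on
$B_n\setminus V$, and let $N\ge n$. We claim that
\begin{equation}\label{eq:shield}
\Q^{\om'}_N(|\s_z|)\le C_\om\,m^{d/2}\qquad\text{for }z\in\partial B_m,
\end{equation}
with a constant that does not depend on $\om'$ or $N$.

If $0<\om_z<k$, then $|\s_z|\le b$. If $z$ belongs to a cluster $\cC$ of
$\{x:\om_x=k\}$, then $\s_z>0$ and $\s\le b$ on $\partial\cC$. The FKG
inequality and \eqref{eq:contraction} give
\[
\Q^{\om'}_N(\s_z)\le\nu^b_{\cC,\om}(\s_z)\le\nu^0_{\cC,\om}(\s_z)+b .
\]
If $z$ belongs to a cluster $\cC$ of $\{x:\om_x=0\}$, then $\s_z\le0$ and
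$\s\ge0$ on $\partial\cC$, so that
$\Q^{\om'}_N(\s_z)\ge\nu^0_{\cC,\om}(\s_z)$. In both cases
\eqref{eq:shield} follows from Proposition~\ref{th:state}(1).

The function $f=\Prob_h(W_\eta\,|\,\s_{V^c})$ is the probability of a fixed
box under a Gaussian law whose mean is linear in $\s_{\partial V}$. It is
therefore a constant multiple of a bounded element of
$\Lip(\partial V)$. There is no wall in $V$ under $\Q^{\om'}_N$ or under
$\nu_{\om^V}$, so for both measures the integral of $f$ is the probability
of $W_\eta$. By \eqref{eq:forget} in $B_m$, \eqref{eq:gamma} and
\eqref{eq:shield}, for $m$ large,
\[
\big|\mu_h(\sg_V=\eta\,|\,\sg=\om'\text{ on }B_N\setminus V)
-\gamma_V(\eta|\om)\big|\le C_{\om,V}\,e^{-c_{\om,V}m}.
\]
Let $N\to\infty$. By martingale convergence, the essential oscillation of
$\mu_h(\sg_V=\eta\,|\,\sg_{V^c})$ on
$\{\sg=\om\text{ on }B_n\setminus V\}$ is at most twice the right--hand
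side. Since $m$ is arbitrarily large, $\om$ is good.
\end{proof}

\section{Gibbs measures and the variational principle}\label{sec:VP}

Both parts of Theorem~\ref{th:VP} are proved by lifting $\pi$ to a Gibbs
measure of the free field. We first record a consequence of the known
description of these measures.

\begin{lem}\label{th:class}
Every tempered, translation invariant Gibbs measure $Q$ of the free field
is a mixture of the measures $\Prob_h$, $h\in\R$.
\end{lem}

\begin{proof}
The extremal Gibbs measures are the shifts of $\Prob_0$ by harmonic
functions \cite[Ch.~13]{Georgii}. So $Q$ is the law of $\s+u$, where $\s$
has law $\Prob_0$ and $u$ is an independent random harmonic function. By
characteristic functions, $Q$ determines the law of $u$, which is
therefore translation invariant. Almost surely $u$ grows at most
polynomially, and hence it is a polynomial \cite{Heilbronn}.

For a nonconstant polynomial $u$ and any $v$, the fraction of the sites
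of $B_n$ where $|u|\le v$ tends to $0$. By translation invariance, the
event that $u$ is nonconstant and $|u_0|\le v$ has probability $0$. Thus
$u$ is almost surely constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:VP}(1)]
Mixtures of the $\mu_h$, $h\in\R$, are Gibbs measures for $\Phi$ by
Theorem~\ref{th:weak} and Proposition~\ref{th:survival}. Conversely, let
$\pi$ be a translation invariant Gibbs measure for $\Phi$, and set
$Q=\int\nu_\sg\,\pi(\dd\sg)$. This measure is tempered and translation
invariant, and under it $\sg$ has law $\pi$.

Let $\sg\in\cR$ and let $V$ be finite. The measure
$\nu_{\sg^V}(\,\cdot\,|W_\eta)$ is a tempered $\eta\sg_{V^c}$--state. By
uniqueness and \eqref{eq:gamma},
\[
\nu_{\sg^V}=\sum_\eta\gamma_V(\eta|\sg)\,\nu_{\eta\sg_{V^c}} .
\]
The DLR equation for $\pi$ then gives $Q=\int\nu_{\sg^V}\,\pi(\dd\sg)$. Each
$\nu_{\sg^V}$ satisfies the DLR equation of the free field in $V$, and so
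$Q$ does too. We conclude by Lemma~\ref{th:class}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:VP}(2)]
We first show that the mixtures have zero relative entropy density. The
function $H_n(\cdot|\mu_{h_0})/|B_n|$ is convex, and it is bounded
uniformly in $n$ by Lemma~\ref{th:moments}. It is thus enough to consider
$\pi=\mu_h$. For $h$ finite,
\[
H_n(\mu_h|\mu_{h_0})\le H_n(\Prob_h|\Prob_{h_0})
=\tfrac12(h-h_0)^2\,\mathrm{cap}(B_n),
\]
where $\mathrm{cap}(B_n)=O(n^{d-2})$ is the random walk capacity. For
$h=+\infty$, the event $\{\s>b\text{ on }B_n\}$ has probability at least
$1/2$, for $n$ large, when the mean is $b+\sqrt{2G(d+1)\log n}$. The
identity above and the entropy inequality then give
$H_n(\mu_{+\infty}|\mu_{h_0})=O(n^{d-2}\log n)$, as in \cite{BDZ}. The case
$h=-\infty$ is the same.

For the converse we adapt the classical argument for Gibbs measures
\cite[Ch.~15]{Georgii}. We work along a sequence on which
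$H_n:=H_n(\pi|\mu_{h_0})=o(n^d)$. Let $Q_n$ have density
$\pi(\sg_{B_n})/\mu_{h_0}(\sg_{B_n})$ with respect to $\Prob_{h_0}$. Then
$H(Q_n|\Prob_{h_0})=H_n$, and $\sg_{B_n}$ has the same law under $Q_n$ as
under $\pi$. Let $\widehat Q_n$ be the average over $x\in B_n$ of the laws
of $\s_{x+\cdot}$ under $Q_n$. The law of $\sg$ under $\widehat Q_n$
converges to $\pi$. Along a subsequence, $\widehat Q_n$ converges on the
compact space $[-\infty,+\infty]^{\Zd}$ to a translation invariant measure
$Q$. We identify $Q$ in two steps.

\smallskip
\noindent{\it Step 1: the gradients.}
Let $e$ be a unit vector. By Fourier transform, the covariance operator
of $\{\s_{x+e}-\s_x\}_x$ has norm at most $2d$. Hence, for $A$ finite,
\[
\E_{h_0}\exp\Big(\frac1{8d}\sum_{x\in A}(\s_{x+e}-\s_x)^2\Big)\le2^{|A|/2}.
\]
The entropy inequality gives $\widehat Q_n((\s_{y+e}-\s_y)^2)\le C$ for
all $y$. It follows that, $Q$--a.s., $\s\equiv+\infty$, or
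$\s\equiv-\infty$, or $\s$ is finite everywhere. Let $Q_f$ be the
restriction of $Q$ to the last event. By Fatou's lemma its gradients
have bounded second moments, so by the Borel--Cantelli lemma it is
carried by configurations of polynomial growth.

\smallskip
\noindent{\it Step 2: the DLR equations.}
Fix $r\ge1$. Under $Q_n$, consider the conditional law of $\s_x$ given
$\s_{B(x,r)\setminus\{x\}}$, and let $\delta_x$ be its expected relative
entropy with respect to $\cN(\bar\s_x,1)$. Let $Y\subset B_n$ have mutual
distances larger than $r$. Under $\Prob_{h_0}$ and given $\s_{Y^c}$, the
variables $\s_x$, $x\in Y$, are independent with laws $\cN(\bar\s_x,1)$.
The chain rule, superadditivity with respect to a product measure, and
convexity give $\sum_{x\in Y}\delta_x\le H_n$.

We can partition $B_n$ into $(r+1)^d$ such sets, so the average of
$\delta_x$ over $B_n$ tends to $0$. Let $f$ be a continuous, compactly
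supported function of $\s_{B_r}$, and let $\widetilde f$ be obtained from
$f$ by integrating $\s_0$ against $\cN(\bar\s_0,1)$. Pinsker's inequality
gives $\widehat Q_n(f-\widetilde f)\to0$. Both functions extend
continuously to the compact space, and both vanish at
$\s\equiv\pm\infty$. Hence $Q_f(f)=Q_f(\widetilde f)$.

As $r$ and $f$ are arbitrary and $Q_f$ is translation invariant, $Q_f$
satisfies the single site DLR equations of the free field. These imply
all the others, because the kernels have positive densities
\cite[Th.~1.33]{Georgii}.

\smallskip
By Lemma~\ref{th:class}, $Q$ is a mixture of the measures $\Prob_h$ and of
the point masses at $\s\equiv\pm\infty$. In particular the map
$\s\mapsto\sg$ is $Q$--a.s.\ continuous. The law of $\sg$ under $Q$ is
therefore $\pi$, and $\pi$ is a mixture of the $\mu_h$,
$h\in[-\infty,+\infty]$.
\end{proof}

\end{document}
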